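\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Divergence beyond $H^{1/4}$]{Divergence beyond $H^{1/4}$ for 2D fractional order Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\alpha>1$ and every $s<\frac{11}{40}$ we construct $f\in H^s(\R^2)$ such that $e^{it(-\Delta)^{\alpha/2}}f$ diverges almost everywhere as $t\to0$. Thus the one-dimensional threshold $\frac14$ is wrong in the plane for every order $\alpha>1$, which was known only for $\alpha=2$. The example makes no arithmetic assumption on the symbol. It applies to every homogeneous symbol of order $\alpha>1$ with definite Hessian, and it leads to the same lower bound for generic real polynomials in any number $d\ge2$ of variables. The main point is that the graph of the symbol always has an apparent contour which follows a parabola one order more closely than a general curve does. We also determine all homogeneous polynomials for which Carleson's $H^{1/4}$ theorem holds.
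\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main result}

Given a real symbol $\Phi$ on $\R^d$, put
$$
U(t)f(x)=(2\pi)^{-\frac d2}\int_{\R^d}e^{i[x\cdot\xi+t\Phi(\xi)]}\widehat f(\xi)\,d\xi .
$$
Our main concern is the Schr\"odinger operator of order $\alpha>1$, for which $\Phi(\xi)=|\xi|^\alpha$. Carleson's problem asks for the values of $s$ such that $U(t)f\to f$ almost everywhere as $t\to0$ for all $f\in H^s(\R^d)$. Its quantitative form is the maximal inequality
\begin{equation}\label{max}
\Bigl\|\sup_{0<t<1}|U(t)f|\Bigr\|_{L^2(B(0,1))}\le C\|f\|_{H^s(\R^d)} .
\end{equation}

We first recall the case $\alpha=2$. On the line the answer is $s\ge\frac14$, by Carleson \cite{Cr} and Dahlberg and Kenig \cite{DK}. In higher dimensions Sj\"olin \cite{S1} and Vega \cite{V} proved that $s>\frac12$ suffices, and Lee \cite{L} reached $s>\frac38$ in the plane. For a long time $\frac14$ was expected to be the threshold in all dimensions. Bourgain disproved this, first in high dimensions \cite{B1} and then for all $d\ge2$ \cite{B2}, by showing that $s\ge\frac d{2(d+1)}$ is necessary. Luc\`a and Rogers \cite{LR} gave a second proof. Du, Guth and Li \cite{DGL} and Du and Zhang \cite{DZ} proved that $s>\frac d{2(d+1)}$ is sufficient, and convergence at the endpoint is the subject of the recent preprints \cite{O1,O2}.

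For $\alpha\ne2$ the threshold on the line is again $\frac14$ \cite{S1}. In the plane the sufficient condition was lowered from Sj\"olin's $s\ge\frac12$ to $s>\frac38$ by Miao, Yang and Zheng \cite{MYZ}, and then to $s>\frac13$ by Cho and Ko \cite{CK}. The necessary condition in the plane has, to our knowledge, remained $s\ge\frac14$ for every $\alpha\neq2$, including the biharmonic case $\alpha=4$. See \cite{CS,EY} for accounts of the problem.

The difficulty is that Bourgain's example uses the splitting $|\xi|^2=\xi_1^2+\xi_2^2$ and the fact that $\xi_2^2$ is an integer at integer points. An, Chu and Pierce \cite{ACP}, Eceizabarrena and Ponce-Vanegas \cite{EPV}, and Chu and Pierce \cite{CP} extended the example to polynomials with rational leading form in which some of the variables do not interact. Chu \cite{Ch}, building on \cite{RVV}, went beyond $\frac14$ by using a direction in which the second derivative of the symbol vanishes. The symbol $|\xi|^\alpha$ has neither feature. In this paper we prove

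\begin{thm}\label{thm1}
Let $d=2$, $\Phi(\xi)=|\xi|^\alpha$ with $\alpha>1$, and $s<\frac{11}{40}$. Then \eqref{max} fails. Moreover, there are $f\in H^s(\R^d)$ and a sequence $t_m\downarrow0$ such that
\begin{equation}\label{div}
\limsup_{m\to\infty}|U(t_m)f(x)|=\infty\qquad\text{for almost every }x\in\R^d .
\end{equation}
\end{thm}

\begin{rem}
Together with \cite{CK}, this places the planar threshold in $[\frac{11}{40},\frac13]$ for all $\alpha>1$. We do not determine its exact value when $\alpha\neq2$.
\end{rem}

Rotation invariance plays no role. Let $\Phi$ be continuous on $\R^d$ and smooth outside a bounded set. We say that $\Phi$ has \emph{principal part $\Phi_0$ of order $\alpha$} if
\begin{equation}\label{phiR}
\phi_R(\xi):=R^{-\alpha}\Phi(R\xi)\longrightarrow\Phi_0(\xi)\quad\text{in }C^\infty_{\rm loc}(\R^d\setminus\{0\})\ \text{ as }R\to\infty .
\end{equation}
Then $\Phi_0$ is homogeneous of degree $\alpha$.

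\begin{thm}\label{thm2}
Let $d\ge2$ and let $\Phi$ have principal part $\Phi_0$ of order $\alpha>1$. If $\alpha=2$, assume that $\Phi=\Phi_0$. Suppose that the restriction of $\Phi_0$ to some two-dimensional subspace has definite Hessian at every nonzero point. Then the conclusions of Theorem \ref{thm1} hold for all $s<\frac{11}{40}$.
\end{thm}

This contains Theorem \ref{thm1}. It also covers the fourth order symbols $|\xi|^4\pm|\xi|^2$ and the gravity--capillary symbol $(|\xi|+|\xi|^3)^{1/2}$. The construction is two-dimensional, and we make no attempt to profit from further variables.

Chu and Pierce \cite{CP} asked what happens for a generic polynomial symbol. Their class is not generic, and Chu \cite{Ch} obtained a generic result for binary forms of odd degree. As a consequence of Theorem \ref{thm2} we can treat all degrees and dimensions.

\begin{cor}\label{cor}
Let $d\ge2$ and $k\ge3$. In the space of real forms of degree $k$ on $\R^d$ there is a proper algebraic subset $Z$ with the following property. If $\Phi$ is a real polynomial of degree $k$ whose leading form is not in $Z$, then the conclusions of Theorem \ref{thm1} hold for all $s<\frac{11}{40}$.
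\end{cor}

At $s=\frac14$ no exceptional set is needed.

\begin{thm}\label{thm3}
Let $\Phi$ be a nonzero real form of degree $k\ge2$ on $\R^d$. Then \eqref{max} holds with $s=\frac14$ if and only if $\Phi$ is a constant multiple of the $k$-th power of a linear form. For every other form, \eqref{div} holds for some $f\in H^{1/4}(\R^d)$ and some $t_m\downarrow0$.
\end{thm}

Let us describe the argument. After rescaling, the frequencies have size one and $|x|,t\lesssim R$. The Dahlberg--Kenig example is a single wave which stays in a slab
$$
|n\cdot x+ct|\lesssim R^{1/2},\qquad |n|=1,\ c>0 .
$$
Above each $x$ the slab contains a time interval of length about $R^{1/2}$. Bourgain's idea \cite{B2} is to put $N$ waves into one slab and to use this interval to make them interfere. If they can be brought fully into phase, as in \cite{LR}, one gains a factor $N^{1/2}$. We keep this scheme. What is new is the choice of the slab and of the frequencies.

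The wave with frequency $\zeta$ stays in the slab when $\partial_n\phi_R(\zeta)=c$. These frequencies form a curve, along which the graph of $\phi_R$ is tangent to the direction $(n,c)$. The interference is governed by the projection of this curve along $(n,c)$, that is, by an apparent contour of the graph. For the paraboloid every such contour is a parabola. In general we can only approximate the contour by a parabola. If the error at distance $u$ from the base point is $O(u^m)$, then an arc of length $R^{-1/m}$ can be used up to time $R$. On the other hand, equally spaced points on a parabola return into phase within time $R^{1/2}$ only when their spacing is at least about $R^{-1/4}$. So there is room for
$$
N\approx R^{\frac14-\frac1m}
$$
waves. The osculating parabola gives $m=4$, and this gains nothing. At a point where the affine curvature of the contour vanishes, however, we have $m=5$. Then $N\approx R^{1/20}$, and the exponent becomes $\frac14+\frac1{40}$.

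It remains to find such a point, and to make sure that neither the tangent nor the axis of the parabola is horizontal there. For $|\xi|^\alpha$ this comes down to a cubic equation with a positive root. For a general symbol we reduce to almost the same equation by working at an extremum of the centro-affine curvature of a level curve of the Legendre transform.

The paper is organized as follows. Section 2 states the two geometric lemmas and reduces divergence to a lower bound for an exponential sum. The main results are proved in Section 3. Sections 4 and 5 contain the proofs of Lemma \ref{parabola} and Lemma \ref{exist}.

\section{Preliminaries}

\subsection{Notations}
\mbox{}

\noindent$\diamond$ $B(x,r)$ is the closed ball with center $x$ and radius $r$.

\noindent$\diamond$ $\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$. For $f\in L^2$ the function $U(t)f$ is defined by Plancherel's theorem. Only countably many times occur in \eqref{div}, so that statement does not depend on the choice of representatives.

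\noindent$\diamond$ $\partial_e=e\cdot\nabla$, and $\nabla^2$ is the Hessian matrix.

\noindent$\diamond$ $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. The constants may depend on $\Phi$, $d$ and $s$. They do not depend on $R$, $N$ or $\e$.

\noindent$\diamond$ $\phi_R$ is the rescaled symbol in \eqref{phiR}. We assume $s\ge0$, which is no loss.

\subsection{Contours and parabolas}

Let $\phi$ be smooth, with positive definite Hessian, on a convex open subset of $\R^2$. Its Legendre transform $w$ is defined by
$$
w(\nabla\phi(\xi))=\xi\cdot\nabla\phi(\xi)-\phi(\xi).
$$
It is smooth, its Hessian is positive definite, and $\nabla w$ is the inverse of $\nabla\phi$. Put
$$
\sigma(v)=\phi(\nabla w(v))=v\cdot\nabla w(v)-w(v).
$$
For a point $v$ and a vector $e\ne0$, write $w_k=\partial_e^kw(v)$ and $\sigma_k=\partial_e^k\sigma(v)$, and define
\begin{align}
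K_w(v,e)&=4w_3^2-3w_2w_4,\label{K}\\
L_w(v,e)&=\det(v,e)\;\sigma_1\;(3w_2\sigma_2-2w_3\sigma_1).\label{L}
\end{align}
The curve $z\mapsto\nabla w(v+ze)$ generates one of the contours described in the introduction. The condition $K_w=0$ says that its affine curvature vanishes at $z=0$, and $L_w\neq0$ collects the transversality conditions. We use these facts in the following form.

\begin{lem}\label{parabola}
Let $w$ be defined on a closed disc $W$ with center $v$. Let $e$ be a unit vector with
$$
K_w(v,e)=0,\qquad |L_w(v,e)|\ge c_0>0 .
$$
Let $n$ be the unit vector orthogonal to $e$ for which $c:=n\cdot v>0$. Then $c\simeq1$, and there are $u_0\simeq1$ and a curve $\zeta:[0,u_0]\to\nabla w(W)$ such that
\begin{equation}\label{curve}
\partial_n\phi(\zeta(u))=c,\qquad|\zeta(u)-\zeta(u')|\gtrsim|u-u'| ,
\end{equation}
and, for all $(x,t)\in\R^2\times\R$,
\begin{equation}\label{phase}
x\cdot\zeta(u)+t\phi(\zeta(u))=\sum_{i=0}^2(\ell_i\cdot x+p_it)\,u^i+O\bigl(|n\cdot x+ct|\,u^3+|t|\,u^5\bigr).
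\end{equation}
Here $\ell_i\in\R^2$ and $p_i\in\R$ are constants, and $|p_1|\simeq|p_2|\simeq1$. The implicit constants depend only on $W$, $c_0$, an upper bound for $\|w\|_{C^5(W)}$, and a positive lower bound for $\nabla^2w$ on $W$.
\end{lem}

The second lemma shows that the hypotheses can always be met.

\begin{lem}\label{exist}
Let $\Phi$ be a symbol on $\R^2$ with principal part $\Phi_0$ of order $\alpha>1$, and suppose that $\nabla^2\Phi_0$ is positive definite on $\R^2\setminus\{0\}$. If $\alpha=2$, assume that $\Phi=\Phi_0$. Then there are a disc $\Omega$ with $0\notin\overline\Omega$, a closed disc $W$ with center $v$, and $c_0>0$, such that for all large $R$:
\begin{itemize}
\item[(i)] $\nabla^2\phi_R$ is positive definite on $\Omega$, and the Legendre transform $w_R$ of $\phi_R|_\Omega$ is defined on $W$. As $R\to\infty$ it converges in $C^\infty(W)$ to the Legendre transform of $\Phi_0$.
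\item[(ii)] There is a unit vector $e_R$ with $K_{w_R}(v,e_R)=0$ and $|L_{w_R}(v,e_R)|\ge c_0$.
\end{itemize}
\end{lem}

\subsection{A reduction of the problem}

The next lemma is the framework of \cite{DK,B2}, stated for a general symbol.

\begin{lem}\label{slab}
Let $\Phi$ have a principal part of order $\alpha>1$, let $\mathcal K\subset\R^d\setminus\{0\}$ be compact, and let $c_1>0$. The following holds for all sufficiently small $\e>0$ and all sufficiently large $R$.

Let $n$ be a unit vector and $c\ge c_1$. Let $\zeta_1,\dots,\zeta_N\in\mathcal K$ have mutual distances greater than $4R^{-1/2}$ and satisfy $\partial_n\phi_R(\zeta_j)=c$. Suppose that for every $x\in B(-\e Rn,\e R/2)$ there is $t\in\R$ with
\begin{equation}\label{align}
|n\cdot x+ct|\le\e R^{1/2},\qquad\Bigl|\sum_{j=1}^Ne^{i[x\cdot\zeta_j+t\phi_R(\zeta_j)]}\Bigr|\ge\frac N2 .
\end{equation}
Then there is a function $g$, with $\widehat g$ bounded and supported where $|\xi|\simeq R$, such that
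\begin{equation}\label{test}
\|g\|_{H^s}\lesssim R^{s-\frac14}N^{-\frac12},\qquad\sup_{0<t<R^{1-\alpha}}|U(t)g|>1\ \text{ on }B(-\e n,\e/2).
\end{equation}
\end{lem}

\begin{proof}
Let
$$
\mathcal P=\bigl\{\eta\in\R^d:\ |n\cdot\eta|\le R^{-1/2},\ |\eta-(n\cdot\eta)n|\le R^{-1}\bigr\}.
$$
Then $|\mathcal P|\simeq R^{\frac12-d}$, and the sets $\zeta_j+\mathcal P$ are disjoint. Define $g$ by
$$
\widehat g(R\xi)=\frac{4(2\pi)^{d/2}}{NR^d|\mathcal P|}\sum_{j=1}^N\chi_{\zeta_j+\mathcal P}(\xi).
$$
We have $\|g\|_2\simeq(NR^d|\mathcal P|)^{-1/2}\simeq N^{-1/2}R^{-1/4}$, which gives the first assertion.

Take $x$ and $t$ as in \eqref{align}. Since $\e R/2\le-n\cdot x\le3\e R/2$, we have $0<ct<2\e R$. In particular $0<t<R$ when $\e$ is small. The $C^2$ norm of $\phi_R$ near $\mathcal K$ is bounded uniformly in $R$. Hence, for $\eta\in\mathcal P$,
\begin{align*}
x\cdot\eta+t\bigl[\phi_R(\zeta_j+\eta)-\phi_R(\zeta_j)\bigr]
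&=(n\cdot x+ct)(n\cdot\eta)+O\Bigl(\frac{|x|+t}R+t|\eta|^2\Bigr)\\
&=O(\e).
\end{align*}
It follows that
\begin{align*}
U(R^{-\alpha}t)g(R^{-1}x)&=\frac4{N|\mathcal P|}\sum_j\int_{\mathcal P}e^{i[x\cdot(\zeta_j+\eta)+t\phi_R(\zeta_j+\eta)]}\,d\eta\\
&=\frac4N\sum_je^{i[x\cdot\zeta_j+t\phi_R(\zeta_j)]}+O(\e).
\end{align*}
The modulus of this is at least $2-O(\e)>1$.
\end{proof}

One could pass from \eqref{test} to divergence by the Nikishin--Stein maximal principle. We include a direct argument.

\begin{lem}\label{sum}
Let $s\ge0$ and $r>0$. Suppose that for every $\delta>0$ there is a function $g$, with $\widehat g$ bounded and compactly supported, such that $\|g\|_{H^s}\le\delta$ and $\sup_{0<t<\delta}|U(t)g|>1$ on some closed ball of radius $r$. Then \eqref{max} fails, and \eqref{div} holds for some $f\in H^s$ and some $t_m\downarrow0$.
\end{lem}

\begin{proof}
Since $U(t)$ commutes with translations, the ball may be placed anywhere. In particular \eqref{max} fails. By continuity and compactness, the supremum in the hypothesis may be restricted to a finite set of times.

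Choose balls $B_1,B_2,\dots$ of radius $r$ such that each point of $\R^d$ lies in infinitely many of them. We define functions $g_k$ and finite sets $T_k$ inductively. Put
$$
M_k=k+\sum_{l<k}\|\widehat g_l\|_1,\qquad n_k=1+\sum_{l<k}\#T_l .
$$
Apply the hypothesis with $\delta=2^{-k}(M_kn_k)^{-1}$, translate, and multiply by $M_k$. This gives $g_k$ and $T_k\subset(0,2^{-k})$ with
$$
\|g_k\|_{H^s}\le2^{-k}n_k^{-1},\qquad\max_{t\in T_k}|U(t)g_k|>M_k\ \text{ on }B_k .
$$
Let $f=\sum_kg_k\in H^s$ and $h_k=\max_{t\in T_k}|U(t)\sum_{l>k}g_l|$. Then
$$
\|h_k\|_2\le\#T_k\sum_{l>k}\|g_l\|_2\le2^{-k},
$$
so $h_k\to0$ almost everywhere. Also $|U(t)g_l|\le\|\widehat g_l\|_1$ for all $l$. Therefore
$$
\max_{t\in T_k}|U(t)f|\ge k-h_k\quad\text{almost everywhere on }B_k .
$$
Arranging $\bigcup_kT_k$ in decreasing order gives the sequence $t_m$.
\end{proof}

\section{Proof of the main results}

\subsection{The proof of Theorems \ref{thm1} and \ref{thm2}}

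It is enough to prove Theorem \ref{thm2}. Identify the given subspace with $\R^2$ by an orthonormal basis. Replacing $\Phi(\xi)$ by $-\Phi(-\xi)$ and $f$ by $\bar f$ if necessary, we may assume that the Hessian of $\Phi_0|_{\R^2}$ is positive definite.

Apply Lemma \ref{exist} to $\Phi|_{\R^2}$, and then Lemma \ref{parabola} to $\phi_R|_\Omega$ and $(v,e_R)$. For each large $R$ we obtain $n$, $c$ and a curve $\zeta$ in $\mathcal K=\overline\Omega$. By Lemma \ref{exist}(i), all implicit constants are independent of $R$. Since $n$ and $\zeta(u)$ lie in $\R^2$, formula \eqref{phase} remains true for $x\in\R^d$.

Fix a small $\e>0$ and let $R$ be large in terms of $\e$. Set
$$
D=\e R^{1/4},\qquad N=\lfloor\e R^{1/20}\rfloor,\qquad u_j=\frac jD,\qquad\zeta_j=\zeta(u_j)\quad(1\le j\le N).
$$
Then $0<u_j\le R^{-1/5}$. By \eqref{curve}, we have $\partial_n\phi_R(\zeta_j)=c$, and the mutual distances of the $\zeta_j$ are $\gtrsim D^{-1}$, hence greater than $4R^{-1/2}$.

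We now verify \eqref{align}. Fix $x\in B(-\e Rn,\e R/2)$ and write
$$
\theta_i(t)=\ell_i\cdot x+p_it,\qquad i=0,1,2 .
$$
We choose the time in two steps, starting from $t_0=-n\cdot x/c$. First, there is $t_1$ with
$$
|t_1-t_0|\le\frac{\pi D^2}{|p_2|},\qquad\theta_2(t_1)\in2\pi D^2\Z .
$$
Second, there is $t$ with
$$
|t-t_1|\le\frac{\pi D}{|p_1|},\qquad\theta_1(t)\in2\pi D\Z .
$$
Since $c\simeq|p_1|\simeq|p_2|\simeq1$, we get
$$
|n\cdot x+ct|=c|t-t_0|\lesssim D^2=\e^2R^{1/2}.
$$
For small $\e$ this gives the first inequality in \eqref{align}. It also gives $|t|\lesssim\e R$.

The second step moves $\theta_2$ by only $O(D)$. Thus, for every $j$,
$$
\theta_1(t)u_j\in2\pi\Z,\qquad\operatorname{dist}\bigl(\theta_2(t)u_j^2,\,2\pi\Z\bigr)\lesssim DR^{-2/5}=\e R^{-3/20}.
$$
At $u=u_j$ the remainder in \eqref{phase} is
$$
O\bigl(\e R^{1/2}R^{-3/5}+\e R\cdot R^{-1}\bigr)=O(\e).
$$
Consequently
$$
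x\cdot\zeta_j+t\phi_R(\zeta_j)\equiv\theta_0(t)+O(\e)\pmod{2\pi},\qquad1\le j\le N .
$$
For small $\e$ this proves the second inequality in \eqref{align}.

Lemma \ref{slab} now provides functions $g=g_R$ with
$$
\|g_R\|_{H^s}\lesssim\e^{-1/2}R^{s-\frac14-\frac1{40}}=\e^{-1/2}R^{s-\frac{11}{40}}
$$
and $\sup_{0<t<R^{1-\alpha}}|U(t)g_R|>1$ on a ball of radius $\e/2$. If $s<\frac{11}{40}$, then both $\|g_R\|_{H^s}$ and $R^{1-\alpha}$ tend to zero as $R\to\infty$. An application of Lemma \ref{sum} completes the proof. \qed

\begin{rem}
Suppose that $\Phi=\Phi_0$, and consider \eqref{max} with $L^2(\R^d)$ in place of $L^2(B(0,1))$. The functions $g_R(R^{\frac1\alpha-1}x)$ have frequency about $R^{1/\alpha}$, and their maximal functions over $0<t<1$ exceed $1$ on a ball of radius $\frac\e2R^{1-\frac1\alpha}$. So the global inequality requires $s\ge\frac{11}{40}\alpha$. This is the scaling behind the local--global equivalence of Rogers \cite{R}.
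\end{rem}

\subsection{The proof of Corollary \ref{cor}}

The leading form $P$ of $\Phi$ is its principal part, and $\phi_R=P+O(R^{-1})$ on compact sets. We distinguish three cases.

\smallskip
$\bullet$ \emph{$\nabla^2P$ is definite at every nonzero point.} Then Theorem \ref{thm2} applies.

\smallskip
$\bullet$ \emph{$\nabla^2P$ is indefinite at some point.} Here a single wave suffices, by the argument of \cite{RVV,Ch}, which we recall. Choose $\zeta$ such that $\nabla^2P(\zeta)$ is indefinite and $\nabla P(\zeta)\ne0$. The null vectors of an indefinite quadratic form span $\R^d$. So there is a unit vector $n$ with $\partial_n^2P(\zeta)=0$ and $c=\partial_nP(\zeta)>0$.

Repeat the proof of Lemma \ref{slab} with $N=1$, with $t=-n\cdot x/c$, and with $R^{-1/3}$ in place of $R^{-1/2}$ in the definition of $\mathcal P$. For $\eta\in\mathcal P$ we have
$$
\phi_R(\zeta+\eta)-\phi_R(\zeta)=c\,n\cdot\eta+O(R^{-1}),
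$$
so the phase still varies by $O(\e)$ on $\mathcal P$. This time $\|g\|_{H^s}\lesssim R^{s-1/3}$. By Lemma \ref{sum}, the conclusions hold for all $s<\frac13$.

\smallskip
$\bullet$ \emph{$\nabla^2P$ is nowhere indefinite, and is singular at some nonzero point.} We show that these forms lie in a proper algebraic subset $Z$. They form a semialgebraic set by the Tarski--Seidenberg theorem, so it is enough to check that this set has empty interior. We may assume that $\nabla^2P$ is singular at $(1,0,\dots,0)$. The Hessians at this point of the monomials $\xi_1^{k-2}\xi_i\xi_j$, $1\le i\le j\le d$, span the symmetric matrices. A singular symmetric matrix of size $d\ge2$ is a limit of indefinite ones. Hence $P$ is a limit of forms belonging to the second case. \qed

\subsection{The proof of Theorem \ref{thm3}}

Suppose first that $\Phi$ is a multiple of a power of a linear form. After a rotation, $\Phi(\xi)=\lambda\xi_1^k$. We use the estimate of Kenig, Ponce and Vega \cite[Theorem 2.5]{KPV}: for $a>1$,
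$$
\Bigl\|\sup_{t\in\R}|e^{it|D|^a}f|\Bigr\|_{L^4(\R)}\le C_a\|f\|_{\dot H^{1/4}(\R)} .
$$
Apply it in $x_1$, with $a=k$, to the parts of $f$ with $\xi_1>0$ and $\xi_1<0$. H\"older's inequality and integration in the other variables give \eqref{max} with $s=\frac14$.

Now let $\Phi$ be any other form. We claim that there are a point $\zeta_0$ and a unit vector $n$ such that $c:=\partial_n\Phi(\zeta_0)>0$ and the vectors $\nabla\Phi(\zeta_0)$ and $\nabla\partial_n\Phi(\zeta_0)$ are linearly independent. If not, then wherever $\nabla\Phi\ne0$, the vector $\partial_n\nabla\Phi$ is a multiple of $\nabla\Phi$ for all $n$ in an open half-space, and so for all $n$. Then $\nabla\Phi/|\nabla\Phi|$ is locally constant. Hence the polynomial $\Phi$ depends on only one linear form, a contradiction.

The map $(\partial_n\Phi,\Phi)$ is therefore a submersion at $\zeta_0$. Let $\mathcal K$ be a small ball centered at $\zeta_0$. The values of $\Phi$ on $\mathcal K\cap\{\partial_n\Phi=c\}$ contain an interval. So, for any $N$, we can choose $\zeta_1,\dots,\zeta_N$ in this set with $\Phi(\zeta_1),\dots,\Phi(\zeta_N)$ linearly independent over $\mathbb Q$. By Kronecker's theorem, the linear flow on $(\R/2\pi\Z)^N$ with these frequencies is minimal. By compactness, there is $T$ such that every orbit segment of length $T$ meets $(-1,1)^N$.

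Thus for every $x$ there is $t$ with $|t+n\cdot x/c|\le T$ and
$$
\operatorname{Re}\sum_je^{i[x\cdot\zeta_j+t\Phi(\zeta_j)]}\ge N\cos1>\frac N2 .
$$
Here $\phi_R=\Phi$. Fix $\e$ as in Lemma \ref{slab}, independently of $N$. The hypotheses of that lemma hold once $R$ is large in terms of the chosen points. We obtain $g$ with $\|g\|_{H^{1/4}}\lesssim N^{-1/2}$. Since $N$ is arbitrary, Lemma \ref{sum} applies with $s=\frac14$. \qed

\begin{rem}
Finite sets of points in general position on a hypersurface were used in a related way by Cairo \cite{Ca} for the Mizohata--Takeuchi problem.
\end{rem}

\section{Proof of Lemma \ref{parabola}}

Each of the three factors in \eqref{L} is $O(1)$, so each has modulus $\simeq1$. In particular $c=|\det(v,e)|\simeq1$.

\subsection{The contour}

For small $z$ put
$$
\xi(z)=\nabla w(v+ze),\qquad\rho(z)=e\cdot\xi'(z)=\partial_e^2w(v+ze)\simeq1 .
$$
Since $\nabla\phi(\xi(z))=v+ze$, we have $\partial_n\phi(\xi(z))=c$. Define
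\begin{align*}
A(z)&=e\cdot(\xi(z)-\xi(0)),\\
B(z)&=\phi(\xi(z))-\phi(\xi(0))-v\cdot(\xi(z)-\xi(0)),\\
G(z)&=n\cdot(\xi(z)-\xi(0)).
\end{align*}
These functions vanish at $0$, and
\begin{equation}\label{AB}
A'(z)=\rho(z),\qquad B'(z)=z\rho(z).
\end{equation}
Expanding $x+tv$ in the orthonormal basis $e,n$ gives
\begin{equation}\label{split}
\begin{split}
x\cdot\xi(z)+t\phi(\xi(z))={}&x\cdot\xi(0)+t\phi(\xi(0))+\bigl(e\cdot(x+tv)\bigr)A(z)\\
&+tB(z)+(n\cdot x+ct)G(z).
\end{split}
\end{equation}
The plane curve $(A,B)$ is the apparent contour.

\subsection{Approximation by a parabola}

Let $h=\rho^{-1/3}$. Then
$$
h''=\tfrac19\rho^{-7/3}\bigl(4\rho'^2-3\rho\rho''\bigr),
$$
so the hypothesis $K_w(v,e)=0$ says that $h''(0)=0$. Put
$$
a=h(0)=w_2^{-1/3},\qquad b=h'(0)=-\frac{aw_3}{3w_2}.
$$
Then $h(z)=a+bz+O(|z|^3)$, and hence
\begin{equation}\label{rho}
\rho(z)=(a+bz)^{-3}+O(|z|^3).
\end{equation}
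The main term corresponds to an exact parabola. To see this, substitute
$$
z=z_0(u):=\frac{au}{1-bu},\qquad a+bz=\frac a{1-bu},\qquad dz=\frac{a\,du}{(1-bu)^2}.
$$
We find
$$
\int_0^{z_0(u)}\frac{dz}{(a+bz)^3}=\frac{u-\frac12bu^2}{a^2}=:q(u),\qquad\int_0^{z_0(u)}\frac{z\,dz}{(a+bz)^3}=\frac{u^2}{2a}.
$$
By \eqref{AB} and \eqref{rho}, for small $u\ge0$,
$$
A(z_0(u))=q(u)+O(u^4),\qquad B(z_0(u))=\frac{u^2}{2a}+O(u^5).
$$

We remove the first error by changing the parameter. As $A'\simeq1$, we may define $z(u)=A^{-1}(q(u))$ on an interval $[0,u_0]$ with $u_0\simeq1$. Then $z(u)=z_0(u)+O(u^4)$. Since $B'(z)=O(|z|)$, this change affects $B$ by only $O(u^5)$. Therefore
\begin{equation}\label{AB2}
A(z(u))=q(u),\qquad B(z(u))=\frac{u^2}{2a}+O(u^5).
\end{equation}
By Taylor's theorem there are also constants $g_1,g_2$ with
\begin{equation}\label{G}
G(z(u))=g_1u+g_2u^2+O(u^3).
\end{equation}

Let $\zeta(u)=\xi(z(u))$. Inserting \eqref{AB2} and \eqref{G} into \eqref{split} gives \eqref{phase}. Moreover,
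$$
|\zeta(u)-\zeta(u')|\ge|q(u)-q(u')|\gtrsim|u-u'|
$$
if $u_0$ is small enough. This proves \eqref{curve}.

\subsection{The coefficients $p_1$ and $p_2$}

Take $x=0$ and $t=1$ in \eqref{phase}. We see that $p_1$ and $p_2$ are the Taylor coefficients of first and second order of
$$
\phi(\zeta(u))=\sigma(v+z(u)e).
$$
Since $z(u)=au+abu^2+O(u^3)$, we obtain
$$
p_1=a\sigma_1,\qquad p_2=ab\sigma_1+\frac{a^2}2\sigma_2=\frac{a^2}{6w_2}\bigl(3w_2\sigma_2-2w_3\sigma_1\bigr).
$$
Up to factors $\simeq1$, these are the last two factors in \eqref{L}. Hence $|p_1|\simeq|p_2|\simeq1$. \qed

\section{Proof of Lemma \ref{exist}}

We first put the Legendre transform of $\Phi_0$ into a normal form at a suitable point. Then we compute $K$ and $L$ there and use the intermediate value theorem.

\subsection{A normal form}

Euler's identity gives
$$
\alpha(\alpha-1)\Phi_0(\xi)=\xi\cdot\nabla^2\Phi_0(\xi)\xi>0\qquad(\xi\ne0).
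$$
With $\Phi_0(0)=0$, the function $\Phi_0$ is thus $C^1$, strictly convex and of superlinear growth on $\R^2$. So $\nabla\Phi_0$ is a diffeomorphism of $\R^2\setminus\{0\}$. The Legendre transform $w$ of $\Phi_0$ is smooth and positive on $\R^2\setminus\{0\}$, has positive definite Hessian there, and is homogeneous of degree
$$
\beta=\mu+1,\qquad\text{where }\mu=\frac1{\alpha-1}>0 .
$$
In particular $\sigma=\mu w$. Hence $L_w(v,e)\ne0$ if and only if
\begin{equation}\label{trans}
e\text{ is not parallel to }v,\qquad w_1\ne0,\qquad E:=3w_2^2-2w_1w_3\ne0 .
\end{equation}
These conditions, and the sign of $K_w(v,e)$, do not change when $v$ or $e$ is multiplied by a positive number. They can be checked in any linear coordinates.

Consider
$$
Q=(\beta w)^{2/\beta},\qquad\Delta=\det\nabla^2Q .
$$
The function $\Delta$ is continuous and homogeneous of degree zero, so it attains a minimum and a maximum. A linear change of coordinates multiplies it by a positive constant. Let $v$ be a point of minimum or of maximum, scaled so that $\beta w(v)=1$. We take $v$ as the first basis vector. As the second we take a vector annihilated by $dw(v)$, scaled so that the second derivative of $w$ at $v$ along it equals $1$.

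In these coordinates $v=(1,0)$, and near this point
$$
Q(v_1,v_2)=v_1^2F(v_2/v_1),\qquad F(r)=1+r^2+\gamma r^3+\kappa r^4+O(r^5).
$$
A direct computation gives
$$
\Delta(1,r)=2FF''-F'^2=4+12\gamma r+24\kappa r^2+O(r^3).
$$
Since $r=0$ is an extremum, we have $\gamma=0$, and
\begin{equation}\label{sign}
\kappa\ge0\ \text{ at a minimum},\qquad\kappa\le0\ \text{ at a maximum}.
\end{equation}
Returning to $w=Q^{\beta/2}/\beta$, we get
\begin{equation}\label{normal}
w(v_1,v_2)=\frac1\beta\,(v_1^2+v_2^2)^{\beta/2}+\frac\kappa2v_2^4+O\bigl(|v_1-1|^5+|v_2|^5\bigr).
\end{equation}
For $\Phi_0=|\xi|^\alpha$ this holds with $\kappa=0$ and no error term.

\subsection{Computation of $K$ and $E$}

Take $e=(y,1)$. By \eqref{normal},
$$
w(v+ze)=\frac1\beta\bigl(1+2yz+(1+y^2)z^2\bigr)^{\beta/2}+\frac\kappa2z^4+O(|z|^5).
$$
The binomial expansion gives
\begin{gather*}
w_1=y,\qquad w_2=1+\mu y^2,\qquad w_3=(\mu-1)\,y\,(3+\mu y^2),\\
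w_4=(\mu-1)\bigl[3+6(\mu-2)y^2+\mu(\mu-2)y^4\bigr]+12\kappa .
\end{gather*}
It follows that
$$
E=3+6y^2+\mu(\mu+2)y^4>0 .
$$
So \eqref{trans} holds for every $y>0$. Furthermore,
\begin{equation}\label{Kformula}
\begin{split}
K_w(v,e)={}&(\mu-1)\bigl[\mu^2(\mu+2)y^6+3\mu(\mu+6)y^4+9\mu y^2-9\bigr]\\
&-36\kappa(1+\mu y^2).
\end{split}
\end{equation}

\subsection{The end of the proof}

We first note that (i) can be arranged at any point $v\ne0$. Let $\Omega$ be a small disc centered at $\nabla w(v)$, and let $W\subset\nabla\Phi_0(\Omega)$ be a small closed disc centered at $v$. Since $\phi_R\to\Phi_0$ in $C^\infty(\overline\Omega)$, assertion (i) follows from the inverse function theorem. It remains to choose $v$ so that (ii) holds.

\smallskip
$\bullet$ \textbf{The case $\alpha\ne2$.} Here $\mu\ne1$. Let $v$ be a minimum of $\Delta$ if $\mu>1$, and a maximum if $\mu<1$. By \eqref{sign}, we have $(\mu-1)\kappa\ge0$. At $y=0$, formula \eqref{Kformula} gives
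$$
(\mu-1)K_w=-9(\mu-1)^2-36(\mu-1)\kappa<0 ,
$$
while $(\mu-1)K_w>0$ for large $y$. So there are $0<y_-<y_+$ at which $K_w$ takes nonzero values of opposite signs.

Let $\mathcal A$ be the compact arc of unit vectors whose directions are $(y,1)$ with $y_-\le y\le y_+$. On $\mathcal A$ we have $|L_w(v,\cdot)|\ge2c_0$ for some $c_0>0$. By (i), the functions $K_{w_R}(v,\cdot)$ and $L_{w_R}(v,\cdot)$ converge uniformly on $\mathcal A$ to $K_w(v,\cdot)$ and $L_w(v,\cdot)$. For large $R$, therefore, $|L_{w_R}(v,\cdot)|\ge c_0$ on $\mathcal A$, and $K_{w_R}(v,\cdot)$ has opposite signs at the two ends of $\mathcal A$. Any zero $e_R\in\mathcal A$ satisfies (ii).

\smallskip
$\bullet$ \textbf{The case $\alpha=2$.} Here $\mu=1$ and $w_R=w$. By \eqref{sign} and \eqref{Kformula}, we have $K_w(v,e)\le0$ for all $e$ if $v$ is a minimum of $\Delta$, and $K_w(v,e)\ge0$ for all $e$ if $v$ is a maximum.

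Let $v$ run over the unit circle, and put $e(v)=v+\delta v^\perp$, where $v^\perp$ is $v$ rotated by a right angle. When $\delta=0$, homogeneity gives $w_1=w_2=2w(v)>0$ and $w_3=0$, so that $E>0$. Hence, for a fixed small $\delta>0$, the pair $(v,e(v))$ satisfies \eqref{trans} for all $v$ on the circle. The continuous function $K_w(v,e(v))$ is nonpositive at one point of the circle and nonnegative at one point. So it vanishes at some $v$. Taking $e_R=e(v)/|e(v)|$ gives (ii). This completes the proof of Lemma \ref{exist}. \qed

\begin{rem}
For $\Phi=|\xi|^\alpha$ with $\alpha\ne2$ the choice is explicit. The point $v$ is arbitrary, and $y$ is the cotangent of the angle between $e$ and $v$. Its square is the unique positive root $Y$ of
$$
\mu^2(\mu+2)Y^3+3\mu(\mu+6)Y^2+9\mu Y-9=0,\qquad\mu=\frac1{\alpha-1}.
$$
For example, $Y=\frac15$ when $\alpha=\frac43$.
\end{rem}

\end{document}
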